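\documentclass[11pt,a4paper,reqno]{amsart}
\usepackage{amsthm,amsmath,amssymb,dsfont,mathrsfs}
\allowdisplaybreaks

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{corollary}{Corollary}
\newtheorem{proposition}{Proposition}[section]
\newtheorem{assumption}{Assumption}
\theoremstyle{remark}
\newtheorem{remark}{Remark}
\numberwithin{equation}{section}

\newcommand{\dd}{\,\mathrm{d}}
\newcommand{\ii}{\mathrm{i}}
\DeclareMathOperator{\tr}{Tr}
\DeclareMathOperator{\Op}{Op}
\newcommand{\norm}[1]{\lVert #1\rVert}
\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\T}{\mathbb T}
\newcommand{\1}{\mathds 1}
\newcommand{\gH}{\mathfrak H}
\newcommand{\cA}{\mathcal A}
\newcommand{\cG}{\mathcal G}
\newcommand{\cQ}{\mathcal Q}
\newcommand{\cT}{\mathcal T}
\newcommand{\sD}{\mathscr D}
\newcommand{\tF}{\widetilde F}
\renewcommand{\le}{\leqslant}
\renewcommand{\ge}{\geqslant}

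\title[Quantum R\'enyi Entropy]{Quantum R\'enyi Entropy and the Coulomb Mean-Field Limit}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We prove that the mean-field limit of an open quantum lattice gas with three-dimensional Coulomb interaction holds uniformly in the Planck constant. The lattice spacing is $\hbar$, and the particles undergo position dephasing of any fixed positive strength. On every finite time interval, the marginals of the $N$-body Lindblad dynamics converge in trace norm to tensor powers of the Hartree--Lindblad solution, at a polynomial rate in $N$ that does not depend on $\hbar$. The potential may have either sign and any singularity $|x|^{-a}$ with $a<3/2$, and the initial state needs only a bounded phase-space density. We also bound the relative entropy per particle, and we derive a Vlasov--Poisson--Fokker--Planck equation in the joint limit, with no relation between $N$ and $\hbar$. The proof combines a hierarchy of R\'enyi entropies, a commutator estimate for singular potentials, and a bounded number of gentle measurements of the particle density.
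\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

\subsection{Open $N$-Body Systems and Mean-Field Limits}

Let $d\ge2$ and $\T^d=(\R/\Z)^d$. In a tight-binding model, the effective Planck constant is the ratio of the lattice spacing to the size of the sample. Accordingly, we take $1/\hbar\in\{3,4,\dots\}$ and set
\[
\Lambda=(\hbar\Z/\Z)^d\subset\T^d,\qquad \gH=\ell^2(\Lambda).
\]
The basic example of this paper is the $N$-body Lindblad equation
\[
\partial_t\Gamma^N_t=-\frac{\ii}{\hbar}[H_N,\Gamma^N_t]+\sum_{j=1}^N\sD_j(\Gamma^N_t),\qquad
H_N=\sum_{j=1}^N-\Delta^{\rm L}_j+\frac1{N-1}\sum_{i<j}V(x_i-x_j).
\]
Here $-\Delta^{\rm L}\psi(x)=\sum_{y\sim x}(\psi(x)-\psi(y))$ is the lattice Laplacian and $V$ is the periodic Coulomb potential. With $u_n(x)=e^{2\pi\ii e_n\cdot x}$ and a fixed $\nu>0$, the dissipator is
\begin{equation}\label{eq:D}
\sD(A)=\frac{\nu}{(2\pi\hbar)^2}\sum_{n=1}^d\big(u_nAu_n^*+u_n^*Au_n-2A\big).
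\end{equation}
It describes small random momentum kicks, or equivalently dephasing in position, and it becomes momentum diffusion of strength $\nu$ as $\hbar\to0$.

For $\Gamma^N_0=\gamma_0^{\otimes N}$, one expects the marginals $\Gamma_t^{N:k}=\tr_{k+1,\dots,N}\Gamma^N_t$ to approach $\gamma_t^{\otimes k}$, where $\gamma_t$ solves a Hartree--Lindblad equation. We ask whether this happens at a rate independent of $\hbar$. Such a rate must cover the regime in which $\hbar\to0$ much faster than $N\to\infty$. There the lattice no longer regularizes the potential, and the particles are classical point charges.

\subsubsection{Fixed $\hbar$ and large $N$.}
Mean-field limits of Lindblad equations go back to Alicki and Messer \cite{AM}. Quantitative relative entropy bounds were obtained by Guo, Liang and Wang \cite{GLW} and by Amini and Chalal \cite{AC}, following the classical method of Jabin and Wang \cite{JW}. Theorem 3 of \cite{GLW}, which is our starting point, treats a two-body interaction $W$ and data $\gamma_0\ge m_0\1$. Its explicit bound grows like $\exp(128\norm{W}_{\rm op}t/m_0)$. In our setting $W=V/\hbar$ and $m_0\le\hbar^d$, so for the three-dimensional Coulomb potential this factor is at least $\exp(ct\hbar^{-5})$. For closed systems and mixed states at fixed $\hbar$, see also \cite{LW}.

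\subsubsection{Uniformity in $\hbar$.}
For closed systems with Lipschitz forces, the Wasserstein estimate of Golse, Mouhot and Paul \cite{GMP} leads to uniform logarithmic rates in a weak distance; see \cite{GPP} and \cite[Theorem 2]{GLW}. Golse and Paul \cite{GP19} obtained the uniform rate $N^{-1/2}$ in a negative Sobolev norm for smoother potentials. For singular potentials, the constants in the standard methods grow exponentially in a power of $1/\hbar$ \cite{BG}. Chong, Lafleche and Saffirio \cite{CLS} treat fermions with potential $|x|^{-a}$, $a<1/2$, when $N^{-1/2}\ll\hbar\lesssim N^{-1/3}$. The joint limit with Coulomb repulsion is known for monokinetic data \cite{GP22}. We know of no earlier estimate for the three-dimensional Coulomb potential that tends to zero with $1/N$ uniformly in $\hbar$.

\subsection{The Coulomb Singularity.}

The problem is difficult already for classical particles with momentum diffusion. Bresch, Jabin and Soler \cite{BJS} used the diffusion to close $L^p$ estimates on the BBGKY hierarchy. They treat repulsive potentials for short times, and Feng and Wang \cite{FW} reached the three-dimensional Coulomb case under the same two restrictions. The duality method of \cite{BDJ} works for long times. Its extensions cover forces in $L^{2-\eta}_{\rm loc}$ for small $\eta$, with or without diffusion \cite{DJ}, and all sub-Coulomb forces in three dimensions with a vanishing diffusion \cite{NN}. Neither reaches the three-dimensional Coulomb force. In these works the momentum ranges over $\R^d$, whereas on a lattice it ranges over the Brillouin zone, as in semiconductor models \cite{MRS}.

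We prove a uniform polynomial rate for the quantum lattice model, for all times and both signs of the interaction. In three dimensions the result covers every square-integrable power law, so the Coulomb potential lies strictly inside the admissible range.

The proof has three ingredients. First, we estimate the R\'enyi entropies of the marginals relative to the maximally mixed state. They are not changed by the interactions among the observed particles, however singular. The force exerted by the other particles is absorbed by the dissipation. This idea comes from \cite{BJS}; see also the entropy hierarchy of Lacker \cite{La}. Second, a commutator estimate in Schatten norms shows that the part of $V$ at distance $\ell$ contributes a positive power of $\ell$, uniformly in $\hbar$. Related estimates appear in \cite{PRSS,LS}. Third, we remove the restriction to short times. At finitely many times we measure whether the particle density is bounded at a small scale $b$, and keep only the outcome in which it is. The long-range force is then bounded independently of $b$, while the short-range force couples successive levels of the hierarchy only weakly. We show afterwards that the discarded outcomes have small probability.

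Our argument needs both $\nu>0$ and a bounded momentum space. The closed Coulomb problem and the continuum Schr\"odinger operator are not covered.

\subsection{Organization of the Paper.}
Section \ref{sec:main} states the results. Section \ref{sec:method} deduces Theorem \ref{thm:main} from three propositions. After the preliminaries in Section \ref{sec:prelim}, these are proved in Sections \ref{sec:evol}--\ref{sec:bounds}. Section \ref{sec:entropy} treats the relative entropy, and Section \ref{sec:joint} treats the joint limit.

\section{Main Results}\label{sec:main}

We write $|x|$ for the distance from $x\in\T^d$ to the origin in the maximum norm. The relative entropy is $S(\Gamma,\Gamma')=\tr\Gamma(\log\Gamma-\log\Gamma')$.

\subsection{Uniformity in $\hbar$.}
Let $\cA$ be a one-body Lindblad generator, acting on density matrices, and let $\cA^*$ be its adjoint. With $V_{ij}=V(x_i-x_j)$, we consider
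\begin{align}
\partial_t\Gamma^N_t&=\sum_{j=1}^N(\cA_j+\sD_j)\Gamma^N_t-\frac{\ii}{\hbar(N-1)}\sum_{i<j}[V_{ij},\Gamma^N_t],\label{eq:N}\\
\partial_t\gamma_t&=(\cA+\sD)\gamma_t-\frac{\ii}{\hbar}[U_t,\gamma_t],\qquad U_t(x)=\sum_{y\in\Lambda}V(x-y)\gamma_t(y,y).\label{eq:H}
\end{align}
Both are finite-dimensional differential equations that preserve density matrices, so their solutions are global.

\begin{assumption}\label{as:V}
The potential $V$ is real, even and smooth on $\T^d\setminus\{0\}$. For some $0<a<\min\{d/2,\,d-1\}$ and every multi-index $\beta$,
\[
|\partial^\beta V(x)|\le C_\beta|x|^{-a-|\beta|}\quad(x\ne0),\qquad |V(0)|\le C_0\hbar^{-a}.
\]
\end{assumption}

This includes the attractive and repulsive Coulomb potentials on $\T^2$ and $\T^3$.

\begin{assumption}\label{as:A}
There are a constant $c_0$ and a function $c(\theta)\ge1$ such that:
\begin{enumerate}
\item $\norm{\cA(\1)}_{\rm op}\le c_0$;
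\item $\cA^*(e^\psi)\le c(\theta)e^\psi$ for every real function $\psi$ on $\T^d$ with Lipschitz constant at most $\theta$.
\end{enumerate}
\end{assumption}

\begin{remark}
Condition (2) expresses a finite speed of propagation. It holds for $\cA=-\frac\ii\hbar[h,\cdot]$ if $h$ has nearest-neighbor hopping amplitudes of modulus at most one and an arbitrary on-site potential. Indeed, the kernel of $e^{-\psi/2}\cA^*(e^\psi)e^{-\psi/2}$ is supported on neighboring sites and bounded by $\frac2\hbar\sinh(\theta\hbar/2)\le2\sinh(\theta/2)$. One may add jump operators $L_\alpha$, normal or not, provided that $\sum_\alpha(L_\alpha^*L_\alpha+L_\alpha L_\alpha^*)$ is uniformly bounded.
\end{remark}

\begin{assumption}\label{as:data}
The density matrix $\gamma_0$ satisfies $\gamma_0\le K_0\hbar^d\1$.
\end{assumption}

Since $\dim\gH=\hbar^{-d}$, this says that the phase-space density is bounded by $K_0$. No smoothness or faithfulness is required. The objects $V$, $\cA$ and $\gamma_0$ may depend on $\hbar$. Throughout the paper, constants may depend on $T,d,\nu$ and on the constants in the three assumptions, but never on $N$, $\hbar$ or $k$, unless this is indicated.

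\begin{theorem}\label{thm:main}
Let Assumptions \ref{as:V}--\ref{as:data} hold, let $\nu>0$, and let $\Gamma_0^N=\gamma_0^{\otimes N}$. For every $T>0$ there are $C,\kappa>0$ such that, for all $\hbar$, all $N\ge2$ and all $1\le k\le N$,
\[
\sup_{t\in[0,T]}\tr\big|\Gamma_t^{N:k}-\gamma_t^{\otimes k}\big|\le C^kN^{-\kappa}.
\]
\end{theorem}

The exponent $\kappa$ given by the proof is far from optimal, and it degenerates as $T\to\infty$ or $\nu\to0$. Correlated data of bounded relative entropy, as considered in \cite{GLW}, are also covered.

\begin{corollary}\label{cor:data}
Under Assumptions \ref{as:V}--\ref{as:data}, let $\Gamma_0^N$ be any permutation-symmetric density matrix. Then, for $N\ge2k$ and uniformly in $\hbar$,
\[
\sup_{t\in[0,T]}\tr\big|\Gamma_t^{N:k}-\gamma_t^{\otimes k}\big|\le C_k\left(\frac{1+S(\Gamma_0^N,\gamma_0^{\otimes N})}{\log N}\right)^{1/2}.
\]
\end{corollary}

\subsection{Relative Entropy of the Full System.}

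\begin{theorem}\label{thm:entropy}
In the setting of Theorem \ref{thm:main}, assume also that $\gamma_0\ge K_0^{-1}\hbar^d\1$. Then there are $C,\kappa>0$ such that, for all $\hbar$ and $N\ge2$,
\[
\sup_{t\in[0,T]}\frac1NS(\Gamma_t^N,\gamma_t^{\otimes N})\le CN^{-\kappa}.
\]
\end{theorem}

By block subadditivity and Pinsker's inequality (see \cite[Section 4]{GLW}), the bound of Theorem \ref{thm:main} then takes the form $(2CkN^{-\kappa})^{1/2}$, which allows $k$ to grow like a power of $N$.

\subsection{The Joint Mean-Field and Semiclassical Limit.}
Equip the phase space $\T^d\times(\R/2\pi\Z)^d$, with variables $(x,v)$, with its Haar probability measure. For $\xi,\eta\in\Z^d$ define
\[
\big(\Op(e^{2\pi\ii\xi\cdot x+\ii\eta\cdot v})\psi\big)(x)=e^{2\pi\ii\xi\cdot x}\psi(x+\hbar\eta),
\]
and extend $\Op$ linearly to trigonometric polynomials. Let $\varepsilon(v)=2\sum_n(1-\cos v_n)$, so that $\Op(\varepsilon)=-\Delta^{\rm L}$.

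\begin{theorem}\label{thm:joint}
In the setting of Theorem \ref{thm:main}, let $\cA=-\frac\ii\hbar[-\Delta^{\rm L},\cdot]$ and let $V$ be independent of $\hbar$ away from the origin. Suppose that $\tr(\gamma_0\Op(\phi))\to\int g_0\phi$ as $\hbar\to0$ for every trigonometric polynomial $\phi$. Then the equation
\begin{equation}\label{eq:VPFP}
\partial_tg+\nabla\varepsilon(v)\cdot\nabla_xg-\nabla(V*\rho_g)\cdot\nabla_vg=\nu\Delta_vg,\qquad\rho_g=\int g\dd v,
\end{equation}
has a unique bounded weak solution with initial value $g_0$. Along any sequence with $N\to\infty$ and $\hbar\to0$, for all $t\ge0$ and all trigonometric polynomials $\phi_1,\dots,\phi_k$,
\[
\tr\big(\Gamma_t^{N:k}\,\Op(\phi_1)\otimes\dots\otimes\Op(\phi_k)\big)\longrightarrow\prod_{j=1}^k\int g_t\phi_j .
\]
\end{theorem}

For the Coulomb potential, \eqref{eq:VPFP} is the Vlasov--Poisson--Fokker--Planck equation on the Brillouin zone.

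\section{Quantum R\'enyi Entropy Method: Proof of Theorem \ref{thm:main}.}\label{sec:method}

On each tensor power of $\gH$, let $\tau$ be the normalized trace and let $\norm A_p=\tau(|A|^p)^{1/p}$. We write $\tau_j$ and $\tau_{>k}$ for the normalized partial traces over the factor $j$ and over the factors $k+1,\dots,N$. Set
\[
F=\hbar^{-dN}\Gamma^N,\qquad F_k=\tau_{>k}F,\qquad f=\hbar^{-d}\gamma .
\]
Then $\norm{F_k-f^{\otimes k}}_1=\tr|\Gamma^{N:k}-\gamma^{\otimes k}|$. The quantity $\frac1{p-1}\log\norm{F_k}_p^p$ is the R\'enyi divergence of order $p$ of $\Gamma^{N:k}$ from the maximally mixed state. With $K=K_0e^{c_0T}\ge1$, Lemma \ref{lem:max} below gives
\begin{equation}\label{eq:max}
0\le f\le K,\qquad0\le F\le K^N\qquad\text{on }[0,T].
\end{equation}

The marginals of any symmetric solution of \eqref{eq:N} satisfy
\begin{equation}\label{eq:BBGKY}
\partial_tF_k=\cG_kF_k-\frac{\ii\theta_k}{\hbar}\sum_{i=1}^k\tau_{k+1}[V_{i,k+1},F_{k+1}],\qquad\theta_k=\frac{N-k}{N-1},
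\end{equation}
where
\[
\cG_k=\sum_{i\le k}(\cA_i+\sD_i)-\frac{\ii}{\hbar(N-1)}\sum_{i<j\le k}[V_{ij},\cdot\,].
\]
The quantum momentum derivatives are
\[
\nabla_{i,n}G=\frac{[u_n(x_i),G]}{2\pi\hbar},\qquad\norm{\nabla_iG}_q=\sum_{n=1}^d\norm{\nabla_{i,n}G}_q .
\]
In this notation $\sD_i=-\nu\sum_n\nabla_{i,n}^*\nabla_{i,n}$, the adjoint being taken for the Hilbert--Schmidt product. We omit $i$ when only one factor is concerned.

\subsection{Evolution of the R\'enyi Entropy.}

\begin{proposition}\label{prop:evol}
Let $p\ge2$ be an even integer with conjugate exponent $q$. Let $B(t)$ be self-adjoint on $\gH^{\otimes k}$ and solve $\partial_tB=\cG_kB+R+E$. Assume that
\[
|\tau(GR)|\le\Xi\sum_{i=1}^k\norm{\nabla_iG}_q\qquad\text{for all operators }G.
\]
Then, with $C$ depending only on $p,d,\nu,c_0$,
\[
\frac{\dd}{\dd t}\norm B_p^p\le Ck\big(\norm B_p^p+\Xi^p\big)+p\norm B_{p^2}^{p-1}\norm E_q .
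\]
\end{proposition}

The proof is in Section \ref{sec:evol}.

\subsection{Commutator Estimate for the Singular Potential.}
Call $\ell$ dyadic if $\ell\in\{1,\frac12,\frac14,\dots\}$. Let $\cQ_\ell$ be the partition of $\T^d$ into half-open dyadic cubes of side $\ell$, and let $sQ$ be the concentric dilate of $Q$ by the factor $s$.

Fix a smooth even function $\omega$ on $\R$, supported in $[-1,1]$ and equal to one on $[-\frac12,\frac12]$. On $\T^d$ put $\omega_{\le1}=1$ and $\omega_{\le r}(x)=\prod_n\omega(e_n\cdot x/r)$ for dyadic $r\le\frac12$. The difference $\omega_r=\omega_{\le r}-\omega_{\le r/2}$ is supported in $r/4\le|x|\le r$.

Let $\ell_*$ be the dyadic number in $[\hbar/2,\hbar)$. Set $V^\ell=V\omega_\ell$ for $\ell>\ell_*$, and $V^{\ell_*}=V(0)\omega_{\le\ell_*}$. Then
\begin{equation}\label{eq:dyadic}
V=\sum_{\ell_*\le\ell\le1}V^\ell\ \text{ on }\Lambda,\qquad\operatorname{supp}V^\ell\subset\{|x|\le\ell\},\qquad|\partial^\beta V^\ell|\le C'_\beta\ell^{-a-|\beta|}.
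\end{equation}
For an operator $A$ on $\gH^{\otimes(k+1)}$, we write $A[Q]=\tau_{k+1}(\1_Q(x_{k+1})A)$.

\begin{proposition}\label{prop:comm}
Let $2\le p<\infty$, with conjugate exponent $q$, and assume $d/q>a+1$. There are $\sigma,C>0$ such that, for all dyadic $\ell\ge\ell_*$, all $G$ on $\gH^{\otimes k}$ and all $i\le k$,
\begin{equation}\label{eq:commA}
\hbar^{-1}\norm{[V^\ell_{i,k+1},G\otimes\1]}_q\le C\ell^\sigma\norm{\nabla_iG}_q .
\end{equation}
Moreover, for every $A\ge0$ on $\gH^{\otimes(k+1)}$,
\begin{equation}\label{eq:commB}
\hbar^{-1}\big|\tau\big([V^\ell_{i,k+1},G\otimes\1]A\big)\big|\le C\ell^\sigma\norm{\nabla_iG}_q\;\ell^{-d}\max_{Q\in\cQ_\ell}\norm{A[Q]}_p .
\end{equation}
\end{proposition}

The proof is in Section \ref{sec:comm}. Summing over $\ell$ shows that \eqref{eq:commA} holds for $V$ itself, without the factor $\ell^\sigma$. From now on we fix an even integer $p$ with $d/q>a+1$, which is possible because $a<d-1$. For the three-dimensional Coulomb potential one can take $p=4$.

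\subsection{Propagation of R\'enyi Bounds.}
Given a dyadic $b_0$, let $b=\max\{b_0,\ell_*\}$ and $m=5^dKb^d$. For $Q\in\cQ_b$ define
\[
\psi_Q(x)=\big(1-\operatorname{dist}(x,Q)/b\big)_+,\qquad Z_Q=\frac1N\sum_{j=1}^N\psi_Q(x_j).
\]
The support of $\psi_Q$ contains at most $(5b/\hbar)^d$ sites, so $\tau(f\psi_Q)\le m$. Fix a smooth function $0\le\chi_0\le1$, supported in $[-1,3]$ and equal to one on $[0,2]$. Let $\chi$ be the multiplication operator
\[
\chi=\prod_{Q\in\cQ_b}\chi_0(Z_Q/m).
\]

Given $\delta>0$, we define the \emph{measured dynamics} $\tF$ as follows. We set $\tF(0-)=F(0)$. At each time $t_j=j\delta\in[0,T]$, $j\ge0$, we put
\[
\tF(t_j)=\chi\,\tF(t_j-)\,\chi ,
\]
and between these times $\tF$ solves \eqref{eq:N}. It is symmetric and satisfies $0\le\tF\le K^N$ and $\tau(\tF)\le1$. We do not normalize it.

\begin{proposition}\label{prop:bounds}
There are $b_0,\delta>0$ and $B_0\ge1$, independent of $N$ and $\hbar$, such that
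\[
\norm{\tF_k(t)}_{p^2}\le B_0^k\qquad\text{for all }1\le k\le N,\ t\in[0,T].
\]
The same bound holds at the times $t_j-$.
\end{proposition}

The proof is in Section \ref{sec:bounds}.

\subsection{Proof of Theorem \ref{thm:main}.}

\begin{proof}
Take $b_0,\delta$ from Proposition \ref{prop:bounds}, and put $D_k=\tF_k-f^{\otimes k}$ and $y_k=\norm{D_k}_p^p$, with $y_{N+1}=0$.

\medskip\noindent\textbf{Step 1: the hierarchy for the differences.}
Between measurements, \eqref{eq:H} and \eqref{eq:BBGKY} give $\partial_tD_k=\cG_kD_k+R_k+E_k$, where $R_N=0$ and
\begin{align*}
R_k&=-\frac{\ii\theta_k}{\hbar}\sum_{i\le k}\tau_{k+1}[V_{i,k+1},D_{k+1}],\\
E_k&=-\frac{\ii}{\hbar(N-1)}\sum_{i<j\le k}[V_{ij},f^{\otimes k}]+\frac{\ii(1-\theta_k)}{\hbar}\sum_{i\le k}\tau_{k+1}[V_{i,k+1},f^{\otimes(k+1)}].
\end{align*}
We have $\tau(G\,\tau_{k+1}[V_{i,k+1},A])=\tau([G\otimes\1,V_{i,k+1}]A)$. Hence, by \eqref{eq:commA} and H\"older's inequality, $R_k$ satisfies the hypothesis of Proposition \ref{prop:evol} with $\Xi=C\norm{D_{k+1}}_p$.

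The Leibniz rule, \eqref{eq:max} and \eqref{eq:commA} give $\hbar^{-1}\norm{[V_{12},f\otimes f]}_q\le CK\norm{\nabla f}_q$. Since $q\le2$ and $1-\theta_k\le k/N$, it follows that
\[
\norm{E_k}_q\le Ck^2K^kN^{-1}\norm{\nabla f}_2 .
\]
By \eqref{eq:H} and Lemma \ref{lem:max}, $\frac{\dd}{\dd t}\norm f_2^2\le2c_0\norm f_2^2-2\nu\sum_n\norm{\nabla_nf}_2^2$. Therefore
\begin{equation}\label{eq:diss}
\int_0^T\norm{\nabla f}_2\dd t\le C .
\end{equation}
Propositions \ref{prop:evol} and \ref{prop:bounds} now provide constants $\lambda_1\ge1$ and $B_1\ge(2B_0)^p$ such that
\begin{equation}\label{eq:y}
y_k\le B_1^k,\qquad\dot y_k\le\lambda_1k(y_k+y_{k+1})+N^{-1}B_1^k\norm{\nabla f}_2 .
\end{equation}

\medskip\noindent\textbf{Step 2: stability between measurements.}
Let $\Phi(t,z)=\sum_{k=1}^Nz^ky_k(t)$ and $e(t)=\Phi(t,\frac1{2B_1})\le1$. For $0\le z\le\frac1{2B_1}$, \eqref{eq:y} implies
\[
\partial_t\Phi\le2\lambda_1\partial_z\Phi+N^{-1}\norm{\nabla f}_2 .
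\]
Suppose that $0\le t-s\le(8\lambda_1B_1)^{-1}$ and that $(s,t]$ contains no measurement. We integrate along the line of slope $-2\lambda_1$ that starts from $z=\frac1{2B_1}$ at time $s$. Since $\Phi$ increases in $z$, \eqref{eq:diss} gives
\[
\Phi\big(t,\tfrac1{4B_1}\big)\le e(s)+C/N .
\]
The bound $y_k\le B_1^k$ gives $\Phi(t,\frac1{\sqrt2B_1})\le\frac52$. As $\frac12=(\frac14)^{1/3}(\frac1{\sqrt2})^{2/3}$, H\"older's inequality yields
\begin{equation}\label{eq:between}
e(t)\le2\big(e(s)+C/N\big)^{1/3}.
\end{equation}

\medskip\noindent\textbf{Step 3: the effect of a measurement.}
Let $J=\chi\tF\chi-\tF$, with all quantities evaluated at $t_j-$. We use the gentle measurement argument of \cite{Wi}. Writing $J=(\chi-1)\tF\chi+\tF(\chi-1)$ and applying the Cauchy--Schwarz inequality, we find $\norm J_1^2\le4\tau(\tF(1-\chi)^2)$. If $\chi\ne1$ at some configuration, then $Z_Q>2m$ there for some $Q$. Hence
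\[
(1-\chi)^2\le m^{-2}\sum_{Q\in\cQ_b}\big(Z_Q-\tau(f\psi_Q)\big)^2 .
\]
Expanding a square, the diagonal terms contribute at most $1/N$ to its expectation in $\tF$, and the other terms at most $\norm{D_2}_1$. Since $b\ge b_0$, we obtain
\begin{equation}\label{eq:jump}
\norm J_1\le C\big(N^{-1}+e(t_j-)^{1/p}\big)^{1/2}.
\end{equation}
The marginals of $J$ satisfy $\norm{J_k}_1\le\norm J_1\le2$ and $\norm{J_k}_{p^2}\le2B_0^k$. By interpolation,
\[
\norm{J_k}_p^p\le\norm J_1^{p/(p+1)}(2B_0^k)^p\le C\norm J_1^{1/2}B_1^k .
\]
Consequently,
\begin{equation}\label{eq:across}
e(t_j)\le C\big(e(t_j-)+N^{-1}\big)^{1/(4p)}.
\end{equation}

\medskip\noindent\textbf{Step 4: conclusion.}
We have $e(0-)=0$. The interval $[0,T]$ is covered by a number of applications of \eqref{eq:between} and \eqref{eq:across} that is independent of $N$ and $\hbar$. So $e$, and by \eqref{eq:jump} every jump $\norm J_1$, is bounded by a constant times a negative power of $N$. The flow of \eqref{eq:N} contracts the trace norm, so $\norm{F-\tF}_1$ is at most the sum of the jumps. Thus, for some $\kappa\in(0,1]$ and all $t\in[0,T]$,
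\begin{equation}\label{eq:final}
\norm{F-\tF}_1+\sum_j\norm{\tF(t_j)-\tF(t_j-)}_1\le CN^{-\kappa},\qquad\norm{D_k}_p\le C^kN^{-\kappa}.
\end{equation}
The theorem follows from $\norm{F_k-f^{\otimes k}}_1\le\norm{F-\tF}_1+\norm{D_k}_p$.
\end{proof}

\section{Schatten Norm Preliminaries.}\label{sec:prelim}

We use the following standard facts \cite{Bh,Si}. The norms $\norm\cdot_p$ increase with $p$, satisfy H\"older's inequality, and form a complex interpolation scale. Normalized partial traces are contractions for each of them. If $P_\alpha$ are mutually orthogonal projections, the pinching inequality states that
\begin{equation}\label{eq:pinch}
\sum_\alpha\norm{P_\alpha AP_\alpha}_p^p\le\norm A_p^p .
\end{equation}
Finally, $A\mapsto\tau(A^s)$ is increasing and concave on positive operators for $0<s\le1$.

\begin{lemma}[Positivity]\label{lem:pos}
If $-B\le A\le B$, then $\norm A_p\le\norm B_p$. If $F\ge0$ and $w,w_0$ are functions of the positions $x_{k+1},\dots,x_N$ with $|w|\le w_0$, then
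\[
\norm{\tau_{>k}(wF)}_p\le2\norm{\tau_{>k}(w_0F)}_p .
\]
\end{lemma}

\begin{proof}
In an eigenbasis of $A$ we have $|A_{\alpha\alpha}|\le B_{\alpha\alpha}$, and \eqref{eq:pinch} gives the first claim. For $w\ge0$, the operator $\tau_{>k}(wF)=\tau_{>k}(\sqrt wF\sqrt w)$ is positive. The second claim follows by applying the first to the real and imaginary parts of $w$.
\end{proof}

\begin{lemma}[Maximum principle]\label{lem:max}
Let $\nu\ge0$, let $H(t)$ be a continuous family of self-adjoint operators on $\gH^{\otimes k}$, and let $\cT_{t,s}$ be the propagator of $\sum_{i\le k}(\cA_i+\sD_i)-\ii[H(t),\cdot\,]$. Then, for $t\ge s$ and $1\le p\le\infty$,
\[
e^{-c_0k(t-s)}\le\cT_{t,s}(\1)\le e^{c_0k(t-s)},\qquad\norm{\cT_{t,s}A}_p\le e^{c_0k(t-s)}\norm A_p .
\]
\end{lemma}

\begin{proof}
The map $\cT_{t,s}$ is completely positive and trace preserving. The derivative $\partial_s\cT_{t,s}(\1)=-\cT_{t,s}(\sum_i\cA_i(\1))$ lies between $-c_0k\cT_{t,s}(\1)$ and $c_0k\cT_{t,s}(\1)$, which gives the first claim. The norm of $\cT_{t,s}$ is $\norm{\cT_{t,s}(\1)}_\infty$ for $p=\infty$ and is one for $p=1$. We conclude by interpolation.
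\end{proof}

For an operator $G$ on $\gH\otimes\mathfrak K$, with $\mathfrak K$ finite-dimensional, let $G(x,x')$ be its operator-valued kernel in the first factor. Write $w\circ G$ for the operator with kernel $w(x-x')G(x,x')$.

\begin{lemma}[Multipliers]\label{lem:mult}
Let $0<r\le1$. Suppose that $w$ is supported in a cube of side at most $4r$ and that $|\partial^\beta w|\le r^{-|\beta|}$ for $|\beta|\le d+2$. Then, for $1\le q\le\infty$,
\[
\norm{w\circ G}_q\le C\norm G_q,\qquad\norm{[w,G]}_q\le C\hbar r^{-1}\norm{\nabla G}_q .
\]
\end{lemma}

\begin{proof}
The Fourier coefficients obey $|\hat w(\xi)|\le Cr^d(1+r|\xi|)^{-d-2}$. Hence $\sum|\hat w(\xi)|\le C$ and $\sum|\xi||\hat w(\xi)|\le C/r$. The first bound follows from
\[
w\circ G=\sum_\xi\hat w(\xi)\,e^{2\pi\ii\xi\cdot x}Ge^{-2\pi\ii\xi\cdot x}.
\]
For the second, the Leibniz rule and $[u_n^*,G]=-u_n^*[u_n,G]u_n^*$ give $\norm{[e^{2\pi\ii\xi\cdot x},G]}_q\le C\hbar|\xi|\norm{\nabla G}_q$.
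\end{proof}

\section{Evolution of the R\'enyi Entropy: Proof of Proposition \ref{prop:evol}.}\label{sec:evol}

\begin{proof}
Let $G=B^{p-1}$, so that $\frac{\dd}{\dd t}\norm B_p^p=p\,\tau(G\,\partial_tB)$.

\medskip\noindent\textbf{Step 1: the generator.}
The interaction commutators in $\cG_k$ contribute zero, because $G$ commutes with $B$. Differentiating the bound of Lemma \ref{lem:max}, with $\nu=0$ and $H=0$, gives $\tau(G\sum_i\cA_iB)\le c_0k\norm B_p^p$. The dissipator contributes $\tau(G\,\sD_iB)=-\nu\sum_n\mathcal E_{i,n}$, where
\[
\mathcal E_{i,n}=\tau\big((\nabla_{i,n}G)^*\nabla_{i,n}B\big).
\]

\medskip\noindent\textbf{Step 2: the dissipation controls $\nabla G$.}
In an eigenbasis of $B$, with eigenvalues $\mu_\alpha$, we have $(\nabla_{i,n}G)_{\alpha\beta}=w_{\alpha\beta}(\nabla_{i,n}B)_{\alpha\beta}$. Here $w_{\alpha\beta}$ is the divided difference of $s\mapsto s^{p-1}$ at $\mu_\alpha,\mu_\beta$. Since $p$ is even,
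\[
0\le w_{\alpha\beta}\le p\,(\mu_\alpha^{p-2}+\mu_\beta^{p-2}).
\]
In particular $\mathcal E_{i,n}\ge0$. For any operator $X$, the Cauchy--Schwarz inequality with weights $w_{\alpha\beta}$ gives
\[
|\tau(X^*\nabla_{i,n}G)|^2\le p\,\mathcal E_{i,n}\,\tau\big(B^{p-2}(XX^*+X^*X)\big)\le2p\,\mathcal E_{i,n}\norm B_p^{p-2}\norm X_p^2 .
\]
By duality, $\norm{\nabla_{i,n}G}_q^2\le2p\,\mathcal E_{i,n}\norm B_p^{p-2}$.

\medskip\noindent\textbf{Step 3: absorption.}
Young's inequality now gives
\[
|\tau(GR)|\le\nu\sum_{i,n}\mathcal E_{i,n}+\frac{pdk}{2\nu}\,\Xi^2\norm B_p^{p-2},\qquad\Xi^2\norm B_p^{p-2}\le\Xi^p+\norm B_p^p .
\]
The sum on the right cancels the dissipation. Finally, $|\tau(GE)|\le\norm B_{p(p-1)}^{p-1}\norm E_q$ and $p(p-1)\le p^2$.
\end{proof}

\section{Commutator Estimate: Proof of Proposition \ref{prop:comm}.}\label{sec:comm}

We first estimate commutators with a family of bump functions, one for each cube.

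\begin{lemma}\label{lem:bumps}
Let $1\le q\le2$ and let $\ell$ be dyadic. For each $Q\in\cQ_\ell$, let $\varphi_Q$ be supported in $4Q$, with $|\partial^\beta\varphi_Q|\le\ell^{-|\beta|}$ for $|\beta|\le d+2$. Then every operator $G$ on $\gH\otimes\mathfrak K$ satisfies
\[
\Big(\sum_{Q\in\cQ_\ell}\norm{[\varphi_Q,G]}_q^q\Big)^{1/q}\le C\hbar\,\Theta_\ell\norm{\nabla G}_q,\qquad
\Theta_\ell=\sum_{\substack{r\text{ dyadic}\\ \ell\le r\le1}}\frac1r\Big(\frac r\ell\Big)^{d(\frac1q-\frac12)}.
\]
\end{lemma}

\begin{proof}
For each dyadic $r$, the cubes $6R$, $R\in\cQ_r$, split into a bounded number of families of disjoint sets. So \eqref{eq:pinch} gives
\begin{equation}\label{eq:pinch2}
\sum_{R\in\cQ_r}\norm{\1_{6R}A\1_{6R}}_q^q\le C\norm A_q^q .
\end{equation}
We decompose $G=G_0+\sum_{\ell<r\le1}G_r$, with $G_0=\omega_{\le\ell}\circ G$ and $G_r=\omega_r\circ G$, and treat the pieces separately.

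\medskip\noindent\textbf{Step 1: near the diagonal.}
The kernel of $G_0$ vanishes for $|x-x'|>\ell$, so $[\varphi_Q,G_0]=[\varphi_Q,\1_{6Q}G_0\1_{6Q}]$. The derivatives $\nabla_n$ commute with $w\circ{}$ and with multiplication by functions on either side. By Lemma \ref{lem:mult},
\[
\norm{[\varphi_Q,G_0]}_q\le C\hbar\ell^{-1}\sum_n\norm{\1_{6Q}(\omega_{\le\ell}\circ\nabla_nG)\1_{6Q}}_q .
\]
By \eqref{eq:pinch2} and Lemma \ref{lem:mult} again, the contribution of $G_0$ is at most $C\hbar\ell^{-1}\norm{\nabla G}_q$.

\medskip\noindent\textbf{Step 2: the size of $G_r$.}
Put $s_n=u_n-1$. The kernel of $2\pi\hbar(\nabla_nG)u_n^*$ is $s_n(x-x')G(x,x')$. Therefore
\[
G_r=2\pi\hbar\sum_n\frac{\omega_r\,\overline{s_n}}{\sum_{n'}|s_{n'}|^2}\circ\big((\nabla_nG)u_n^*\big).
\]
On the support of $\omega_r$, the denominator is comparable to $r^2$. Each multiplier is thus $C/r$ times a function as in Lemma \ref{lem:mult}, and
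\begin{equation}\label{eq:Gr}
\norm{G_r}_q\le C\hbar r^{-1}\norm{\nabla G}_q .
\end{equation}

\medskip\noindent\textbf{Step 3: away from the diagonal.}
Fix $R\in\cQ_r$ and let $A=\1_{6R}G_r\1_{6R}$. For each of the $M=(r/\ell)^d$ cubes $Q\subset R$ we have $\varphi_QG_r=\varphi_QA$. Since $\sum_Q|\varphi_Q|^2\le C$ and $q\le2$, concavity gives
\[
\sum_{Q\subset R}\norm{\varphi_QA}_q^q=\sum_{Q\subset R}\tau\big((A^*|\varphi_Q|^2A)^{q/2}\big)\le CM^{1-q/2}\norm A_q^q .
\]
The products $G_r\varphi_Q$ obey the same bound. Summing over $R$ with \eqref{eq:pinch2} and using \eqref{eq:Gr}, the contribution of $G_r$ is at most $C\hbar r^{-1}M^{1/q-1/2}\norm{\nabla G}_q$. The triangle inequality completes the proof.
\end{proof}

\begin{proof}[Proof of Proposition \ref{prop:comm}]
We apply Lemma \ref{lem:bumps} in the factor $i$. Since $a<d/2$ and $a+1<d/q$, there is $\sigma>0$ such that
\begin{equation}\label{eq:sigma}
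\ell^{d/q-a}\Theta_\ell\le C(1+|\log\ell|)\big(\ell^{d/2-a}+\ell^{d/q-1-a}\big)\le C\ell^\sigma .
\end{equation}

\medskip\noindent\textbf{Step 1: proof of \eqref{eq:commA}.}
The commutator is diagonal in $x_{k+1}$, and each $Q\in\cQ_\ell$ contains at most $(3\ell/\hbar)^d$ sites. Hence
\[
\norm{[V^\ell_{i,k+1},G\otimes\1]}_q^q=\hbar^d\sum_{z\in\Lambda}\norm{[V^\ell(\cdot-z),G]}_q^q\le(3\ell)^d\sum_{Q\in\cQ_\ell}\norm{[V^\ell(\cdot-z_Q),G]}_q^q
\]
for suitable points $z_Q\in Q$. By \eqref{eq:dyadic}, the functions $\ell^aV^\ell(\cdot-z_Q)$ satisfy the hypotheses of Lemma \ref{lem:bumps} up to a constant factor. The claim follows from \eqref{eq:sigma}.

\medskip\noindent\textbf{Step 2: proof of \eqref{eq:commB}.}
Lift $Q$ to $\R^d$. Multiply $z\mapsto V^\ell(x-z)$ by a cutoff at scale $\ell$ that equals one on $Q$ and is supported in $2Q$, and expand the product in a Fourier series on $2Q$. By \eqref{eq:dyadic}, for $z\in Q$,
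\[
V^\ell(x-z)=C\ell^{-a}\sum_{\eta\in\Z^d}(1+|\eta|)^{-d-1}\varphi_{Q,\eta}(x)\,e^{\ii\pi\eta\cdot z/\ell},
\]
where, for each $\eta$, the family $(\varphi_{Q,\eta})_Q$ satisfies the hypotheses of Lemma \ref{lem:bumps}. Put
\[
A_{Q,\eta}=\tau_{k+1}\big(e^{\ii\pi\eta\cdot x_{k+1}/\ell}\,\1_Q(x_{k+1})A\big).
\]
Lemma \ref{lem:pos} gives $\norm{A_{Q,\eta}}_p\le2\norm{A[Q]}_p$. There are $\ell^{-d}$ cubes, so H\"older's inequality and Lemma \ref{lem:bumps} yield
\[
\sum_Q\big|\tau\big([\varphi_{Q,\eta},G]A_{Q,\eta}\big)\big|\le C\hbar\,\Theta_\ell\norm{\nabla_iG}_q\;\ell^{-d/p}\max_Q\norm{A[Q]}_p .
\]
We sum over $\eta$, write $\ell^{-d/p}=\ell^{d/q}\ell^{-d}$, and use \eqref{eq:sigma}.
\end{proof}

\section{Propagation of R\'enyi Bounds: Proof of Proposition \ref{prop:bounds}.}\label{sec:bounds}

\begin{proof}
Let $P=p^2$. This is an even integer to which Propositions \ref{prop:evol} and \ref{prop:comm} apply, and $\sigma$ now denotes the corresponding exponent. Put $Y_k=\norm{\tF_k}_P^P$ and $Y_{N+1}=0$. We first take $b_0$ arbitrary and choose $\delta$ in terms of it. In Steps 1--3, the constants $C$ and $\lambda$ do not depend on $b_0$ or $\delta$.

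\medskip\noindent\textbf{Step 1: the density remains bounded between measurements.}
Fix $Q\in\cQ_b$ and $\theta>0$, and consider the observable $e^{\theta NZ_Q}=\prod_je^{\theta\psi_Q(x_j)}$. It commutes with the interaction and is annihilated by each $\sD_j^*$. By Assumption \ref{as:A},
\[
\frac{\dd}{\dd t}\tau\big(\tF e^{\theta NZ_Q}\big)\le Nc(\theta/b_0)\,\tau\big(\tF e^{\theta NZ_Q}\big).
\]
At time $t_j$, the operator $\tF$ is supported in $\{Z_Q\le3m\}$ and has $\tau(\tF)\le1$. For $t\in[t_j,t_j+\delta)$, Markov's inequality gives
\[
\tau\big(\tF\,\1\{Z_Q>4m\}\big)\le\exp\big(N(c(\theta/b_0)\delta-\theta m)\big).
\]
Recall that $m\ge b_0^d$. Choose $\theta$ so that $\theta b_0^d=1+P\log(K/b_0^d)$, and then $\delta=1/c(\theta/b_0)$. We obtain
\begin{equation}\label{eq:tail}
\tau\big(\tF\,\1\{Z_Q>4m\}\big)\le(b_0^d/K)^{PN}\qquad\text{on }[0,T].
\end{equation}

\medskip\noindent\textbf{Step 2: the conditional density at scales above $b$.}
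Let $1\le k<N$ and $Q\in\cQ_b$. Put $\mathcal N_Q=\sum_{j>k}\1_Q(x_j)$ and $\Pi=\1\{\mathcal N_Q>4mN\}$. Both are functions of the traced positions only, and $\mathcal N_Q/(N-1)\le8m+\Pi$. By symmetry,
\[
0\le\theta_k\tF_{k+1}[Q]=\frac{\tau_{>k}(\mathcal N_Q\tF)}{N-1}\le8m\tF_k+\tau_{>k}(\Pi\tF\Pi).
\]
Since $\mathcal N_Q\le NZ_Q$ and $\tF\le K^N$, the bound \eqref{eq:tail} implies
\[
\norm{\Pi\tF\Pi}_P^P\le K^{N(P-1)}\tau(\tF\Pi)\le b^{dP}.
\]
A dyadic cube of side $\ell\ge b$ is the union of $(\ell/b)^d$ cubes of $\cQ_b$. By Lemma \ref{lem:pos} and the triangle inequality,
\begin{equation}\label{eq:conditional}
\ell^{-d}\max_{Q\in\cQ_\ell}\norm{\theta_k\tF_{k+1}[Q]}_P\le8\cdot5^dK\norm{\tF_k}_P+1\qquad(\ell\ge b).
\end{equation}

\medskip\noindent\textbf{Step 3: the hierarchy.}
Insert \eqref{eq:dyadic} into the last term of \eqref{eq:BBGKY}. For $\ell\ge b$ we use \eqref{eq:commB} and \eqref{eq:conditional}. Scales $\ell_*\le\ell<b$ occur only when $b=b_0$, and for them we use \eqref{eq:commA}. The hypothesis of Proposition \ref{prop:evol} then holds with $E=0$ and
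\[
\Xi=C\big(\norm{\tF_k}_P+1+b_0^\sigma\norm{\tF_{k+1}}_P\big).
\]
For $k=N$ we can take $\Xi=0$. Hence, between measurements,
\begin{equation}\label{eq:Y}
\dot Y_k\le\lambda k\big(Y_k+b_0^{\sigma P}Y_{k+1}+1\big),\qquad1\le k\le N .
\end{equation}
Because $\lambda$ is independent of $b_0$, we may now fix $b_0$ so small that
\[
b_0^{\sigma P}\zeta(T)\le1,\qquad\text{where }\zeta(t)=K^Pe^{3\lambda t}.
\]
For every $M\ge1$, the functions $M\zeta(t)^k$ then form a supersolution of \eqref{eq:Y} on $[0,T]$. The system is finite and its off-diagonal coefficients are nonnegative, so the comparison principle applies. Thus the bounds $Y_k\le M\zeta^k$, $1\le k\le N$, are preserved between measurements.

\medskip\noindent\textbf{Step 4: the measurements.}
By Fourier inversion of $\chi_0$, we can write $\chi=\int w_s^{\otimes N}\mu(\mathrm ds)$. Here each $w_s$ is a function of modulus one on $\Lambda$, and $\mu$ is a complex measure whose total variation is at most $C_*=C^{b_0^{-d}}$. For any $s,s'$,
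\[
\tau_{>k}\big(w_s^{\otimes N}\,\tF\,\overline{w_{s'}}^{\,\otimes N}\big)=w_s^{\otimes k}\,\tau_{>k}(w\tF)\,\overline{w_{s'}}^{\,\otimes k},
\]
where $w$ is a function of modulus one of the traced positions. Lemma \ref{lem:pos} therefore gives
\[
\norm{\tau_{>k}(\chi\tF\chi)}_P\le2C_*^2\norm{\tF_k}_P .
\]
So a measurement changes only the prefactor $M$, and the supersolution of Step 3 remains available for every value of $M$. Initially $Y_k\le K^{Pk}$, and there are at most $1+T/\delta$ measurements. We conclude that
\[
Y_k(t)\le(2C_*^2)^{P(1+T/\delta)}\zeta(T)^k\qquad\text{on }[0,T].\qedhere
\]
\end{proof}

\section{Relative Entropy: Proof of Theorem \ref{thm:entropy} and Corollary \ref{cor:data}.}\label{sec:entropy}

We use the monotonicity of relative entropy under completely positive trace-preserving maps \cite{Li}.

\begin{proof}[Proof of Theorem \ref{thm:entropy}]
By Lemma \ref{lem:max}, $K^{-1}\le f\le K$ on $[0,T]$. For $A\ge0$ put
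\[
\mathcal S_t(A)=\tau(A\log A)-\tau\big(A\log f_t^{\otimes N}\big),
\]
so that $\mathcal S_t(F_t)=S(\Gamma_t^N,\gamma_t^{\otimes N})$.

\medskip\noindent\textbf{Step 1: continuity.}
If $0\le A,A'\le K^N$ and $\norm{A-A'}_1\le2$, then
\begin{equation}\label{eq:cont}
|\mathcal S_t(A)-\mathcal S_t(A')|\le CN\norm{A-A'}_1^{1/2}.
\end{equation}
For the second term of $\mathcal S_t$, use $\norm{\log f_t^{\otimes N}}_\infty\le N\log K$. For the first, the average distance between the ordered eigenvalues of $A$ and $A'$ is at most $\norm{A-A'}_1$, by Mirsky's inequality \cite{Bh}. It remains to apply Jensen's inequality and the bound
\[
|s\log s-s'\log s'|\le C|s-s'|^{1/2}+(1+N\log K)|s-s'|\qquad\text{on }[0,K^N].
\]

\medskip\noindent\textbf{Step 2: entropy production.}
We follow the comparison argument of \cite[Section 9]{GLW}. Let $\delta H=\frac1{N-1}\sum_{i<j}V_{ij}-\sum_iU_t(x_i)$. Let $\cT$ be the $N$-fold tensor power of the linear propagator of \eqref{eq:H}, with the potential $U$ regarded as given. Between measurements, for fixed $N$ and $\hbar$,
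\[
\tF_{t+s}=\cT_{t+s,t}\big(e^{-\ii s\,\delta H/\hbar}\,\tF_t\,e^{\ii s\,\delta H/\hbar}\big)+O(s^2),\qquad f_{t+s}^{\otimes N}=\cT_{t+s,t}f_t^{\otimes N}.
\]
The remainder changes $\mathcal S$ by $O(s^2|\log s|)$. The map $\cT$ does not increase $\mathcal S$, and unitary conjugation preserves $\tau(A\log A)$. So the upper right derivative of $\mathcal S_t(\tF_t)$ is at most
\[
-\frac\ii\hbar\,\tau\big(\tF\,[\delta H,\log f^{\otimes N}]\big)=N\tau(\tF_2X),\qquad X=-\frac\ii\hbar\big[V_{12}-U_t\otimes\1,\ \log f\otimes\1\big].
\]
Since $f$ commutes with $\log f$, we have $\tau(f^{\otimes2}X)=0$, and therefore $\tau(\tF_2X)=\tau(D_2X)$.

Observe that $[U_t,\log f]=\tau_2\big([V_{12},\log f\otimes\1](\1\otimes f)\big)$. Hence \eqref{eq:commA} gives $\norm X_q\le C\norm{\nabla\log f}_2$. The divided differences of the logarithm on $[K^{-1},K]$ are at most $K$, so $\norm{\nabla\log f}_2\le K\norm{\nabla f}_2$. The derivative is thus bounded by
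\[
CN\norm{D_2}_p\norm{\nabla f}_2 .
\]

\medskip\noindent\textbf{Step 3: conclusion.}
By \eqref{eq:diss} and \eqref{eq:final}, the total increase of $\mathcal S_t(\tF_t)$ between measurements is at most $CN^{1-\kappa}$. By \eqref{eq:cont} and \eqref{eq:final}, each measurement changes it by at most $CN^{1-\kappa/2}$, and the same bound holds when $\tF_t$ is replaced by $F_t$. Since $\mathcal S_0(F_0)=0$, the theorem follows with the exponent $\kappa/2$.
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor:data}]
Let $\widehat\Gamma_t$ solve \eqref{eq:N} with initial value $\gamma_0^{\otimes N}$. By monotonicity, $S(\Gamma_t^N,\widehat\Gamma_t)\le S_0:=S(\Gamma_0^N,\gamma_0^{\otimes N})$.

Take a self-adjoint $O$ on $\gH^{\otimes k}$ with $\norm O_{\rm op}\le1$. Let $\overline O$ be the average of $\frac12(O-\tr(\gamma_t^{\otimes k}O))$ over $\lfloor N/k\rfloor$ disjoint blocks of $k$ particles. Then $0\le\overline O{}^2\le1$. Expanding the square and applying Theorem \ref{thm:main} to the marginal of order $2k$ gives $\tr(\widehat\Gamma_t\overline O{}^2)\le C_kN^{-\kappa}$.

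Apply monotonicity to the measurement of $\overline O$, and then the classical entropy inequality. For $s>0$ this yields
\[
s\tr\big(\Gamma_t^N\overline O{}^2\big)\le S_0+\log\tr\big(\widehat\Gamma_te^{s\overline O{}^2}\big)\le S_0+\log\big(1+e^sC_kN^{-\kappa}\big).
\]
Choose $s=\kappa\log N$. By symmetry and the Cauchy--Schwarz inequality,
\[
\big|\tr\big((\Gamma_t^{N:k}-\gamma_t^{\otimes k})O\big)\big|\le2\big(\tr\Gamma_t^N\overline O{}^2\big)^{1/2}.
\]
Taking the supremum over $O$ completes the proof.
\end{proof}

\section{The Joint Limit: Proof of Theorem \ref{thm:joint}.}\label{sec:joint}

\begin{proof}
By Theorem \ref{thm:main}, it suffices to show that $\tr(\gamma_t\Op(\phi))\to\int g_t\phi$ as $\hbar\to0$.

\medskip\noindent\textbf{Step 1: compactness.}
For fixed trigonometric polynomials, direct computation gives, up to errors $O(\hbar)$ in operator norm,
\begin{gather*}
\Op(\phi)^*\Op(\phi')=\Op(\overline\phi\phi'),\qquad\sD^*\Op(\phi)=\nu\Op(\Delta_v\phi),\\
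\frac\ii\hbar[-\Delta^{\rm L},\Op(\phi)]=\Op(\nabla\varepsilon\cdot\nabla_x\phi).
\end{gather*}
Also $\tau(\Op(\phi))=\int\phi$ for small $\hbar$. For $\phi=e^{2\pi\ii\xi\cdot x+\ii\eta\cdot v}$ we have
\begin{equation}\label{eq:force}
\frac\ii\hbar[U_t,\Op(\phi)]=\frac\ii\hbar\big(U_t(x)-U_t(x+\hbar\eta)\big)\Op(\phi).
\end{equation}
By \eqref{eq:max} and \eqref{eq:dyadic}, the piece $V^\ell$ contributes at most $C|\eta|\ell^{d-a-1}$ to this difference quotient. These bounds are summable in $\ell$, so the functions $t\mapsto\tr(\gamma_t\Op(\phi))$ are Lipschitz uniformly in $\hbar$.

Along a subsequence, they converge uniformly on $[0,T]$ for every $\phi$. Since $0\le f\le K$, the limit functional takes a value in $[0,K\int|\phi|^2]$ at $|\phi|^2$. It is therefore given by a function $0\le g_t\le K$.

\medskip\noindent\textbf{Step 2: the limit equation.}
The spatial densities converge weakly to $\rho_{g_t}$. So, for each fixed $\ell$, their convolutions with $V^\ell$ converge in $C^2$. The small scales are uniformly negligible by Step 1. Hence the coefficient in \eqref{eq:force} converges uniformly in $x$ to the continuous function $-\ii\eta\cdot\nabla(V*\rho_{g_t})$. Approximating this function by trigonometric polynomials and using dominated convergence in time, we pass to the limit in \eqref{eq:H}. This shows that $g$ is a bounded weak solution of \eqref{eq:VPFP}.

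\medskip\noindent\textbf{Step 3: uniqueness.}
The difference $w=g-g'$ of two bounded weak solutions satisfies
\[
\partial_tw+\nabla\varepsilon\cdot\nabla_xw-\nu\Delta_vw=\nabla_v\cdot j,\qquad j=\nabla(V*\rho_g)\,w+\nabla(V*\rho_w)\,g'.
\]
Since $\nabla V\in L^1$, we have $\norm j_{L^2}\le C\norm w_{L^2}$. Mollification in $x$ commutes with the left-hand side, so the parabolic energy estimate in $v$ applies and gives
\[
\norm{w_t}_{L^2}^2\le\frac1{2\nu}\int_0^t\norm{j_s}_{L^2}^2\dd s .
\]
Gronwall's inequality yields $w=0$. The limit is therefore independent of the subsequence.
\end{proof}

\end{document}
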